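\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\UD}{\mathbb D}
\newcommand{\UC}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathbb M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\id}{\mathsf{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Loewner Theory in annulus: a direct proof]{Loewner Theory in annulus: a direct passage from evolution families to differential equations}
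\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras, D\'iaz-Madrigal and Gumenyuk showed that evolution families over expanding annuli are exactly the flows of semicomplete weak holomorphic vector fields. For non-degenerate annuli they described these fields by means of the Villat kernel. Their proof lifts the family to a simply connected domain and uses general Loewner Theory there. We give a short proof of both results that stays in the annulus. It rests on the fact that $\log(z/\varphi(z))$ already has the required Villat representation for each single map $\varphi$ of the family. The argument needs less regularity of the annuli than the original one, which answers a question of these authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Loewner Theory for doubly connected domains}
Loewner Theory describes a family of holomorphic maps, closed under composition, by the time-dependent vector field that generates it. For the unit disk $\UD$, the classical theory is presented in \cite[Ch.\,6]{Pom}. A general version, in which the maps need not share a fixed point, is due to Bracci, Contreras and D\'iaz-Madrigal \cite{BCM}.

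In the doubly connected case the reference domain varies with time and runs through the annuli $\A_r:=\{z:r<|z|<1\}$, $0\le r<1$. Komatu \cite{Kom43} and Goluzin \cite{Gol} obtained the differential equation for slit mappings of annuli. The general theory was built by Contreras, D\'iaz-Madrigal and Gumenyuk \cite{CDG1,CDG2}; see also the survey \cite{BCDV}. A chordal theory for domains of arbitrary finite connectivity was later developed by Murayama \cite{Mur}.

\subsection{The problem and main results}
The two main results of \cite{CDG1} are its Theorems 5.1 and 5.6. The first says that \emph{evolution families of order $d\in[1,+\infty]$ over a system of annuli $(\A_{r(t)})$ correspond bijectively to semicomplete weak holomorphic vector fields of order $d$}. Here the annuli may collapse to the punctured disk. The second says that \emph{if $r(t)>0$ for all $t$, then these fields are the functions $w\,[iC(t)+r'(t)p(w,t)/r(t)]$, where $C$ is real and $p(\cdot,t)$ is an average of Villat kernels}. We prove both in full, as Theorems \ref{T1} and \ref{T2}.

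The only earlier proof known to us is the one in \cite{CDG1}. It lifts the family to a half-plane and to a strip. A two-trajectory criterion shows that the lifts are evolution families, so that the theory of \cite{BCM} applies to them. The Berkson--Porta formula for the lifted field is then transformed, through estimates of integral means and an angular derivative argument, until a representation theorem of Zmorovich \cite{Zmo} can be used.

None of these steps is needed here. Each map $\varphi:\A_r\to\A_R$ of the family has the form $\varphi(z)=ze^{-h(z)}$. If $R>0$, the trivial inequalities $R<|\varphi|<1$ provide two positive measures, and their Fourier coefficients show that
\begin{equation}\label{E_idea}
h=ic+p\,\log(r/R),
\end{equation}
where $c\in\R$ and $p$ is an average of Villat kernels. This identity does two jobs. It bounds the difference quotients of the family in terms of one trajectory, which produces the vector field. It also survives the passage to the limit, which gives the formula for the field. Apart from textbook real and complex analysis, we use only the basic theorem on Carath\'eodory equations.

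Several ingredients have a history. Applying Villat's formula to $\log(\varphi(z)/z)$ is the classical device for slit mappings \cite{Kom43,Gol}. Villat's formula with measures is due to Komatu \cite{Kom45} and Zmorovich \cite{Zmo}, and \eqref{E_idea} could be deduced from it; we prove \eqref{E_idea} directly in a few lines. Representing the maps before differentiating them is the method of \cite[Ch.\,6]{Pom} in the disk, of Goryainov and Ba \cite{GB} in the half-plane, and of \cite{Mur} in slit half-planes. From \cite{CDG1} we keep the homotopy argument, the use of normal families with countably many trajectories, and the formula for $C(t)$. We also keep the plan of proving semicompleteness by a Laurent series estimate and the symmetry $z\mapsto r/z$. Our contribution is to show that \eqref{E_idea}, together with an estimate uniform as $r\to0$ (Corollary \ref{C_Harnack}), replaces the whole simply connected theory.

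Section \ref{S_ODE} recalls what we need about differential equations. Section \ref{S_maps} deals with a single map between annuli. The main theorems are proved in Section \ref{S_main}. Section \ref{S_comments} compares our hypothesis on $r(t)$ with that of \cite{CDG1}.

\section{Carath\'eodory equations over a system of annuli}\label{S_ODE}

We write $AC^d$ for the class of locally absolutely continuous functions with derivative in $L^d_{\rm loc}$, and $\|f\|_K:=\sup_K|f|$. The space $\Hol(D,\C)$ carries the topology of locally uniform convergence. Throughout the paper we fix $d\in[1,+\infty]$ and make the following

\smallskip\noindent\textbf{Assumption.} The function $r:[0,+\infty)\to[0,1)$ is non-increasing and belongs to $AC^d$.

\smallskip\noindent
Every canonical domain system of order $d$ in the sense of \cite{CDG1} satisfies it, see Section \ref{S_comments}. Put $D_t:=\A_{r(t)}$ and $\cD:=\{(z,t):t\ge0,\ z\in D_t\}$.

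\begin{definition}[\cite{CDG1}]
A \emph{weak holomorphic vector field of order $d$} is a function $G:\cD\to\C$, measurable in $t$ and holomorphic in $z$, such that for each compact $K\subset\cD$ there is a non-negative $k_K\in L^d$ with
\begin{equation}\label{E_WHVF}
|G(z,t)|\le k_K(t),\qquad (z,t)\in K.
\end{equation}
It is \emph{semicomplete} if for every $(z,s)\in\cD$ the problem
\begin{equation}\label{E_IVP}
\dot w=G(w,t)\ \text{ a.e.},\qquad w(s)=z,
\end{equation}
has a locally absolutely continuous solution on $[s,+\infty)$.
\end{definition}

The following theorem is classical, see e.g.\ \cite[\S I.5]{Hale}.

\begin{theoremA}
Let $\Omega\subset\C\times\R$ be open and let $G:\Omega\to\C$ be measurable in $t$. Suppose that for each compact $K\subset\Omega$ there is an integrable function $\ell$ such that
\begin{equation}\label{E_Lip}
|G(z,t)|\le\ell(t),\qquad |G(z,t)-G(\zeta,t)|\le\ell(t)|z-\zeta|
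\end{equation}
for $(z,t),(\zeta,t)\in K$. Then for each $(z,s)\in\Omega$ problem \eqref{E_IVP} has a unique non-extendable solution. This solution is jointly continuous in $(z,s,t)$. If the right endpoint $T$ of its interval of existence is finite, then its graph over $[s,T)$ lies in no compact subset of $\Omega$.
\end{theoremA}

Theorem A applies to every weak holomorphic vector field, extended by zero to $D_0\times(-\infty,0)$. Indeed, given a compact $K\subset\cD$, choose $\delta\in(0,1)$ with $K':=\{(z+a,t):(z,t)\in K,\ |a|\le2\delta\}\subset\cD$. Then \eqref{E_Lip} holds with $\ell=2k_{K'}/\delta$, by Cauchy's estimate if $|z-\zeta|\le\delta$ and trivially otherwise.

\begin{lemma}\label{L_hol}
Let $G$ be a semicomplete weak holomorphic vector field, and let $\varphi_{s,t}(z)$ be the value at $t\ge s$ of the solution to \eqref{E_IVP}. Then $\varphi_{s,t}$ is holomorphic in $D_s$.
\end{lemma}

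\begin{proof}
Let $Q(a,b,\tau)$ be the divided difference of $G(\cdot,\tau)$ at $a$ and $b$, understood as the derivative if $a=b$. The difference of two solutions satisfies a linear equation with coefficient $Q$, so
\[
\frac{\varphi_{s,t}(\zeta)-\varphi_{s,t}(z)}{\zeta-z}
=\exp\int_s^tQ\big(\varphi_{s,\tau}(\zeta),\varphi_{s,\tau}(z),\tau\big)\,d\tau .
\]
For $\zeta$ near $z$ the graphs of these solutions over $[s,t]$ lie in one compact subset of $\cD$. By \eqref{E_Lip} and dominated convergence, the right-hand side has a limit as $\zeta\to z$.
\end{proof}

\section{Holomorphic mappings between annuli}\label{S_maps}

In this section $r$ is a number. Let $m$ be the normalized Lebesgue measure on $\UC:=\partial\UD$. For a measure $\mu$ on $\UC$ put $\widehat\mu(n):=\int_\UC\xi^{-n}d\mu(\xi)$.

\subsection{Representation by the Villat kernel}
For $0<r<1$ the \emph{Villat kernel} is
\[
\cK_r(z):=\lim_{n\to\infty}\sum_{\nu=-n}^n\frac{1+r^{2\nu}z}{1-r^{2\nu}z}
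=1+2\sum_{n\ne0}\frac{z^n}{1-r^{2n}},\qquad z\in\A_r .
\]
The second expression is obtained by expanding each fraction in a geometric series.

\begin{definition}[\cite{CDG1}]
The class $\cV_r$ consists of the functions
\[
p(z)=\int_\UC\cK_r(z/\xi)\,d\mu_1(\xi)+\int_\UC\big[1-\cK_r(r\xi/z)\big]\,d\mu_2(\xi),\qquad z\in\A_r,
\]
where $\mu_1,\mu_2\ge0$ are Borel measures on $\UC$ with $\mu_1(\UC)+\mu_2(\UC)=1$.
\end{definition}

Termwise integration turns this formula into
\begin{equation}\label{E_Laurent}
p(z)=\mu_1(\UC)+2\sum_{n\ne0}\frac{\widehat\mu_1(n)+r^n\widehat\mu_2(n)}{1-r^{2n}}\,z^n .
\end{equation}

\begin{remark}\label{R_V}
The class $\cV_r$ is compact in $\Hol(\A_r,\C)$, by weak-$*$ compactness of the set of pairs $(\mu_1,\mu_2)$. It contains $0$: take $\mu_1=0$ and $\mu_2=m$. With $p$ it contains $1-p(r/z)$: interchange the measures and replace $\xi$ by $\bar\xi$.
\end{remark}

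For $0\le R\le r<1$, let $\M(r,R)$ be the class of maps $\varphi:\A_r\to\A_R$ of the form $\varphi(z)=ze^{-h(z)}$ with $h\in\Hol(\A_r,\C)$. No such map is constant, since $z$ has no holomorphic logarithm in $\A_r$.

\begin{proposition}\label{P_rep}
Let $0<R\le r<1$ and $\varphi=ze^{-h}\in\M(r,R)$. Then $h=ic+p\log(r/R)$ for some $c\in\R$ and $p\in\cV_r$.
\end{proposition}

\begin{proof}
Write $h(z)=\sum_{n\in\mathbb Z}a_nz^n$. For $r<\rho<1$ consider the measures
\[
\big[\Re h(\rho\xi)-\log\rho\big]\,dm(\xi)\qquad\text{and}\qquad
\big[\log(\rho/R)-\Re h(\rho\xi)\big]\,dm(\xi).
\]
They are positive because $R<|\varphi|<1$, and their masses add up to $\log(1/R)$. Let $\nu_1$ be a weak-$*$ limit point of the first as $\rho\to1$, and $\nu_2$ one of the second as $\rho\to r$. The $n$-th Fourier coefficient of $2\Re h(\rho\xi)$ is $a_n\rho^n+\overline{a_{-n}}\rho^{-n}$. Hence
\[
\nu_1(\UC)=\Re a_0,\qquad \nu_2(\UC)=\log(r/R)-\Re a_0,
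\]
and for $n\ne0$
\[
2\widehat\nu_1(n)=a_n+\overline{a_{-n}},\qquad
2r^n\widehat\nu_2(n)=-r^{2n}a_n-\overline{a_{-n}} .
\]
Adding the last two identities gives $a_n=2\big(\widehat\nu_1(n)+r^n\widehat\nu_2(n)\big)/(1-r^{2n})$. By \eqref{E_Laurent}, the claim holds with $c=\Im a_0$ and $\mu_j=\nu_j/\log(r/R)$ if $R<r$. If $R=r$, then $\nu_1=\nu_2=0$, so $h=ic$ and any $p$ will do.
\end{proof}

\subsection{Estimates}
For $\delta>0$ put $\A_r^\delta:=\{z:r+\delta\le|z|\le1-\delta\}$. We compare $p\in\cV_r$ with the Herglotz integral of $\mu_1$ in the disk.

\begin{lemma}\label{L_est}
Let $0<r<1$, $L:=\log(1/r)$ and $p\in\cV_r$. Then:
\begin{itemize}
\item[(a)] $p=q+b$, where $q$ is holomorphic with $\Re q\ge0$ in $\UD$, and on each $\A_r^\delta$ we have $|b|\le2r/\delta^2$ and $|p|\le4/\delta^2$;
\item[(b)] $\Re p(z)\ge-2\pi x/L^2$ whenever $|z|=e^{-x}$ with $0<x\le L/2$.
\end{itemize}
\end{lemma}

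\begin{proof}
Let
\[
q(z):=\int_\UC\frac{\xi+z}{\xi-z}\,d\mu_1(\xi)=\mu_1(\UC)+2\sum_{n\ge1}\widehat\mu_1(n)z^n
\]
and $b:=p-q$. By \eqref{E_Laurent}, $b(z)=\sum_{n\ge1}(c_nz^n-\overline{c_n}z^{-n})$, where
\[
c_n=\frac{2r^n}{1-r^{2n}}\big(r^n\widehat\mu_1(n)+\widehat\mu_2(n)\big),\qquad
|c_n|\le\frac{2r^n}{1-r^{2n}}=\frac1{\sinh nL}.
\]
If $z\in\A_r^\delta$, then $1-r\ge2\delta$, $|q(z)|\le2/\delta$, and
\[
|b(z)|\le\frac4{1-r}\sum_{n\ge1}\frac{r^n}{|z|^n}=\frac{4r}{(1-r)(|z|-r)}\le\frac{2r}{\delta^2}.
\]
This proves (a). In (b), convexity gives $\sinh nx\le(2x/L)\sinh(nL/2)$. Hence
\begin{align*}
-\Re p(z)\le|\Re b(z)|&\le\sum_{n\ge1}\frac{2\sinh nx}{\sinh nL}
\le\frac{2x}L\sum_{n\ge1}\frac1{\cosh(nL/2)}\\
&\le\frac{2x}L\int_0^\infty\frac{d\tau}{\cosh(\tau L/2)}=\frac{2\pi x}{L^2}.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{C_Harnack}
Let $ze^{-h}\in\M(r,R)$, where either $R>0$ or $r=R=0$. Put $\beta:=r\log(r/R)$ in the first case and $\beta:=0$ in the second. Then
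\[
|h(z)|\le20\,\delta^{-4}\big(|h(\zeta)|+\beta\big)\qquad\text{for all }z,\zeta\in\A_r^\delta .
\]
\end{corollary}

\begin{proof}
There is a function $f$, holomorphic with $\Re f\ge0$ in $\UD$, such that $|h-f|\le2\beta/\delta^2$ on $\A_r^\delta$. For $R>0$ this follows from Proposition \ref{P_rep} and Lemma \ref{L_est}(a). For $r=R=0$, the map $ze^{-h}$ extends to a holomorphic self-map of $\UD$, which has a simple zero at the origin by the argument principle. Thus $h$ extends to $\UD$, $\Re h\ge0$ by the Schwarz lemma, and we take $f=h$.

Let $M$ be the mass of the Herglotz measure of $f$. The Herglotz formula gives $\Re f(\zeta)\ge M\delta/2$ and $|f(z)-f(\zeta)|\le4M/\delta$. So $|f(z)|\le9\delta^{-2}|f(\zeta)|$, and therefore
\[
|h(z)|\le9\delta^{-2}\big(|h(\zeta)|+2\beta\delta^{-2}\big)+2\beta\delta^{-2}
\le20\,\delta^{-4}\big(|h(\zeta)|+\beta\big).\qedhere
\]
\end{proof}

\section{Evolution families and their vector fields}\label{S_main}

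\subsection{The one-to-one correspondence}

\begin{definition}[\cite{CDG1}]
Holomorphic maps $\varphi_{s,t}:D_s\to D_t$, $0\le s\le t$, form an \emph{evolution family of order $d$} over $(D_t)$ if
\begin{itemize}
\item[EF1.] $\varphi_{s,s}=\id_{D_s}$;
\item[EF2.] $\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}$ for $s\le u\le t$;
\item[EF3.] for each $[S,T]\subset[0,+\infty)$ and $z\in D_S$ there is a non-negative $k\in L^d([S,T])$ with $|\varphi_{s,t}(z)-\varphi_{s,u}(z)|\le\int_u^tk(\tau)\,d\tau$ for $S\le s\le u\le t\le T$.
\end{itemize}
\end{definition}

\begin{theorem}[cf.\ {\cite[Theorem 5.1]{CDG1}}]\label{T1}
{\rm(A)} Let $(\varphi_{s,t})$ be an evolution family of order $d$ over $(D_t)$. There are a semicomplete weak holomorphic vector field $G$ of order $d$ and a null set $N\subset[0,+\infty)$ such that, for every $s\ge0$, the map $[s,+\infty)\ni t\mapsto\varphi_{s,t}\in\Hol(D_s,\C)$
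\begin{itemize}
\item[(i)] is locally absolutely continuous;
\item[(ii)] is differentiable at every $t\in[s,+\infty)\setminus N$;
\item[(iii)] satisfies $d\varphi_{s,t}/dt=G(\cdot,t)\circ\varphi_{s,t}$ at every such $t$.
\end{itemize}
The field $G$ is unique up to a null set of times.

{\rm(B)} Let $G$ be a semicomplete weak holomorphic vector field of order $d$. Then the solutions $t\mapsto\varphi_{s,t}(z)$ of \eqref{E_IVP} form an evolution family of order $d$ over $(D_t)$.
\end{theorem}

In (i) and (ii), absolute continuity and differentiability refer to all the seminorms $\|\cdot\|_K$ with $K\subset D_s$ compact.

\begin{proof}[\bf Proof of (B)]
The maps are holomorphic by Lemma \ref{L_hol}. Condition EF1 is clear, and EF2 follows from the uniqueness of solutions. For $z\in D_S$, the set $K:=\{(\varphi_{s,t}(z),t):S\le s\le t\le T\}\subset\cD$ is compact by Theorem A. Hence EF3 holds with $k=k_K$.
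\end{proof}

\begin{proof}[\bf Proof of (A)]
By EF3, each trajectory $t\mapsto\varphi_{s,t}(z)$ is in $AC^d$. Since $|\varphi_{s,t}|<1$, Vitali's theorem shows that $t\mapsto\varphi_{s,t}\in\Hol(D_s,\C)$ is continuous. So $\varphi_{s,t}(z)/z$ is homotopic to $1$ through zero-free functions and has a holomorphic logarithm. Thus
\[
\varphi_{s,t}=ze^{-h_{s,t}}\in\M\big(r(s),r(t)\big).
\]

Fix a dense sequence $(z_j)_{j\ge0}$ in $D_0$ and put $w_j(t):=\varphi_{0,t}(z_j)$. As $\varphi_{0,t}$ is not constant, the points $w_j(t)$ are dense in an open subset of $D_t$. Consequently:
\begin{itemize}
\item[$(*)$] a holomorphic function in $D_t$ is determined by its values at the points $w_j(t)$.
\end{itemize}
By EF2, $\varphi_{u,v}(w_j(u))=w_j(v)$. We may therefore fix the branch of $h_{u,v}$ by requiring $h_{u,v}(w_0(u))$ to be the principal value of $\log\big(w_0(u)/w_0(v)\big)$.

Let $N$ consist of $0$, the first zero of $r$ if there is one, and all points at which $r$ or some $w_j$ is not differentiable. This is a null set. Put
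\[
k(t):=|w_0'(t)/w_0(t)|+|r'(t)|\quad(t\notin N),\qquad k(t):=0\quad(t\in N).
\]
Then $k\in L^d_{\rm loc}$, because $w_0$ is in $AC^d$ and does not vanish.

We write $[u,v]\to t$ when $u\le t\le v$ and $0<v-u\to0$. If $f$ is differentiable at $t$, then $(f(v)-f(u))/(v-u)\to f'(t)$ as $[u,v]\to t$. We shall obtain $G(\cdot,t)$ as the limit of
\[
\Delta_{u,v}(z):=\frac{\varphi_{u,v}(z)-z}{v-u}.
\]

\Step{1}{The quotients are bounded.}
Let $t\notin N$, and let $\delta$ be so small that $B:=\A^{2\delta}_{r(t)}$ contains $w_0(t)$. If $[u,v]\ni t$ is short enough, then $\A^\delta_{r(u)}$ contains $B$ and $w_0(u)$, and the numbers $r(u)$, $r(v)$ are both positive or both zero. Apply Corollary \ref{C_Harnack} to $\varphi_{u,v}$ with $\zeta=w_0(u)$. In either case $\beta/(v-u)\to|r'(t)|$, so
\begin{equation}\label{E_bound}
\limsup_{[u,v]\to t}\frac{\|h_{u,v}\|_B}{v-u}\le20\,\delta^{-4}k(t).
\end{equation}
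The sets $B$ exhaust $D_t$. Hence, uniformly on compact subsets of $D_t$,
\begin{equation}\label{E_Delta}
\Delta_{u,v}(z)=-z\,\frac{h_{u,v}(z)}{v-u}+O(v-u)=O(1)\qquad\text{as }[u,v]\to t.
\end{equation}

\Step{2}{The quotients converge.}
Let $t\notin N$. By \eqref{E_Delta} and Montel's theorem, every sequence $[u_n,v_n]\to t$ has a subsequence along which $\Delta_{u_n,v_n}$ converges locally uniformly in $D_t$. Since
\[
\Delta_{u,v}(w_j(u))=\frac{w_j(v)-w_j(u)}{v-u},
\]
each limit function takes the value $w_j'(t)$ at $w_j(t)$. By $(*)$ all the limit functions coincide. Thus
\[
G(\cdot,t):=\lim_{[u,v]\to t}\Delta_{u,v}
\]
exists locally uniformly in $D_t$. For $t\in N$ put $G(\cdot,t):=0$.

\Step{3}{$G$ is a weak holomorphic vector field of order $d$.}
It is holomorphic in $z$. For fixed $z$, taking $u=\lfloor nt\rfloor/n$ and $v=u+1/n$ exhibits $G(z,\cdot)$ as an a.e.\ limit of step functions (set them equal to $0$ where $z\notin D_u$). So $G(z,\cdot)$ is measurable. Given a compact $K\subset\cD$, choose $\delta$ such that $z,w_0(t)\in\A^{2\delta}_{r(t)}$ for all $(z,t)\in K$. Then \eqref{E_bound} and \eqref{E_Delta} give $|G(z,t)|\le20\,\delta^{-4}k(t)$ on $K$.

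\Step{4}{The differential equation.}
Let $t\ge s$, $t\notin N$, and let $[u,v]\to t$ with $u\ge s$. By EF2, Step 2 and the continuity of $u\mapsto\varphi_{s,u}$,
\[
\frac{\varphi_{s,v}-\varphi_{s,u}}{v-u}=\Delta_{u,v}\circ\varphi_{s,u}\longrightarrow G(\cdot,t)\circ\varphi_{s,t}
\]
locally uniformly in $D_s$. Taking $u=t$ or $v=t$ proves (ii) and (iii). The trajectories are locally absolutely continuous, so they solve \eqref{E_IVP}, and $G$ is semicomplete.

If $K\subset D_s$ is compact, then so is $K':=\{(\varphi_{s,t}(z),t):z\in K,\ s\le t\le T\}\subset\cD$. Integrating the equation gives $\|\varphi_{s,v}-\varphi_{s,u}\|_K\le\int_u^vk_{K'}(\tau)\,d\tau$ for $s\le u\le v\le T$. This proves (i).

Finally, suppose that the trajectories also solve \eqref{E_IVP} for a weak holomorphic vector field $\widetilde G$. Then for a.e.\ $t$ we have $\widetilde G(w_j(t),t)=w_j'(t)=G(w_j(t),t)$ for all $j$. By $(*)$, $\widetilde G(\cdot,t)=G(\cdot,t)$ for these $t$.
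\end{proof}

\subsection{The vector fields in the non-degenerate case}

\begin{theorem}[cf.\ {\cite[Theorem 5.6]{CDG1}}]\label{T2}
Suppose that $r(t)>0$ for all $t\ge0$. A function $G:\cD\to\C$ is a semicomplete weak holomorphic vector field of order $d$ if and only if there are $p:\cD\to\C$ and $C:[0,+\infty)\to\R$ such that
\begin{itemize}
\item[(i)] $G(w,t)=w\,[iC(t)+r'(t)p(w,t)/r(t)]$ for a.e.\ $t$ and all $w\in D_t$;
\item[(ii)] $p(w,\cdot)$ is measurable on $\{t:w\in D_t\}$ for each $w$;
\item[(iii)] $p(\cdot,t)\in\cV_{r(t)}$ for each $t\ge0$;
\item[(iv)] $C\in L^d_{\rm loc}$.
\end{itemize}
\end{theorem}

Condition (i) says nothing about a null set of times. So in the ``if'' part it is understood that $G(\cdot,t)$ is holomorphic at those times too, or is redefined there as $0$.

\begin{proof}[\bf Proof of Theorem \ref{T2}: sufficiency]
On a compact subset of $\cD$ we have $w\in\A^\delta_{r(t)}$ for some fixed $\delta$. There Lemma \ref{L_est}(a) gives $|G|\le|C|+4\delta^{-2}|r'|/r$ for a.e.\ $t$. So $G$ is a weak holomorphic vector field of order $d$.

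Suppose that a non-extendable solution $w$ of \eqref{E_IVP} ends at a time $T<+\infty$. On $[s,T)$ define the positive, locally absolutely continuous functions
\[
L:=\log\frac1r,\qquad x:=\log\frac1{|w|},\qquad y:=L-x,\qquad\sigma:=\min\{x,y\}\le\frac L2 .
\]
By (i), almost everywhere
\[
x'=L'\,\Re p(w,t),\qquad y'=L'\,\Re\big(1-p(w,t)\big),\qquad L'\ge0 .
\]
At a.e.\ $t$ the pair $(\sigma,\sigma')$ equals $(x,x')$ or $(y,y')$. In the first case apply Lemma \ref{L_est}(b) to $p(\cdot,t)$ at the point $w$. In the second apply it to $z\mapsto1-p(r/z,t)$, which is in $\cV_{r(t)}$ by Remark \ref{R_V}, at the point $r/w$ of modulus $e^{-y}$. Both cases give
\[
\sigma'\ge-2\pi\sigma L'/L^2 .
\]
Hence $\log\sigma-2\pi/L$ is non-decreasing, and $\sigma\ge\eta:=\sigma(s)e^{-2\pi/L(s)}>0$ on $[s,T)$. The graph of $w$ over $[s,T)$ therefore lies in the compact set
\[
\{(z,t):s\le t\le T,\ r(t)e^{\eta}\le|z|\le e^{-\eta}\}\subset\cD .
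\]
This contradicts Theorem A, so $G$ is semicomplete.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}: necessity]
By Theorem \ref{T1}(B), $G$ generates an evolution family. Apply the proof of Theorem \ref{T1}(A) to this family. By the end of Step 4, the field constructed there equals $G$ for $t\notin N$, once we enlarge the null set $N$. Fix $t\notin N$. For $v>t$, Proposition \ref{P_rep} gives
\[
-\frac{h_{t,v}(z)}{v-t}=iC_v+\frac{\log r(v)-\log r(t)}{v-t}\,p_v(z),\qquad C_v\in\R,\quad p_v\in\cV_{r(t)} .
\]
By \eqref{E_Delta}, the left-hand side tends to $G(z,t)/z$ as $v\to t$. The class $\cV_{r(t)}$ is compact and does not depend on $v$. So along some sequence $v\to t$ the functions $p_v$ converge to some $p(\cdot,t)\in\cV_{r(t)}$, and then $C_v$ converges to some $C(t)\in\R$. Put $C:=0$ on $N$, and choose $p(\cdot,t):=0$ whenever $t\in N$ or $r'(t)=0$. This gives (i) and (iii).

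The constant term in \eqref{E_Laurent} is real. Hence, for a fixed $\rho\in(r(0),1)$,
\[
C(t)=\Im\int_\UC\frac{G(\rho\xi,t)}{\rho\xi}\,dm(\xi),\qquad t\notin N .
\]
Thus $C$ is measurable, being an a.e.\ limit of Riemann sums, and (iv) follows from \eqref{E_WHVF}. Solving (i) for $p$ on the measurable set $\{t\notin N:r'(t)\ne0\}$ proves (ii).
\end{proof}

\section{Comments on systems of mixed type}\label{S_comments}

In \cite{CDG1}, $(D_t)$ is called a canonical domain system of order $d$ if the function $\omega:=\pi/\log(1/r)$, taken to be $0$ where $r=0$, is non-increasing and belongs to $AC^d$. Since $r=e^{-\pi/\omega}$ is an increasing Lipschitz function of $\omega\ge0$, such a system satisfies our Assumption. Theorems \ref{T1} and \ref{T2} therefore contain Theorems 5.1 and 5.6 of \cite{CDG1}.

The two hypotheses agree when $r$ has no zeros. They differ for $d>1$ when $r$ reaches zero in finite time, that is, for systems of mixed type. For example, $r(t)=\max\{0,\frac12-t\}$ is Lipschitz, while $|\omega'|=\pi/(r\log^2r)$ does not belong to $L^d(0,\frac12)$ for any $d>1$. In \cite[Remark 4.2]{CDG1} it is left open whether the main results of that paper remain valid when only $r\in AC^d$ is assumed. Theorems \ref{T1} and \ref{T2} show that they do. The reason is the factor $r$ in the quantity $\beta$ of Corollary \ref{C_Harnack}, which turns $|r'|/r$ into $|r'|$ in \eqref{E_bound}.

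\end{document}
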